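\documentclass[reqno]{amsart}
\usepackage{amssymb}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\conj}{\overline}
\newcommand{\Un}{\mathrm U(n)}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{splitthm}{Theorem}[mainthm]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of uniformization]{A direct proof of the uniformization
theorem for strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Nemirovski and Shafikov that a local
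equivalence between the real analytic boundaries of two Stein strictly
pseudoconvex domains induces a biholomorphism of their universal coverings.
The only tool taken from CR geometry is the Cartan connection. The continuation
theorems of Pinchuk, Vitushkin--Ezhov--Kruzhilin and Kerner are not assumed.
\end{abstract}

\maketitle

\section{Introduction}

In complex dimension $n\ge2$, a small piece of a real analytic boundary carries
a great deal of information about the domain. The first instance is due to
Poincar\'e: a biholomorphic map between two pieces of the unit sphere in $\C^2$
comes from an automorphism of the ball. Pinchuk~\cite{P1,P2} found that forced
continuation of this kind is a general feature of real analytic strictly
pseudoconvex hypersurfaces.

The aim of this paper is to give a simpler proof of the resulting uniformization
theorem, which is due to Nemirovski and Shafikov~\cite{NS}. A strictly
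pseudoconvex domain is understood to be relatively compact in some complex
manifold of dimension $n\ge2$. A {\it local equivalence\/} from a hypersurface
$M$ to a hypersurface $M'$ is a germ, at a point of $M$, of a biholomorphic map
taking $M$ to~$M'$.

\begin{mainthm}\label{A}
Suppose that the strictly pseudoconvex domains $D$ and $D'$ are Stein and have
real analytic boundaries. Every local equivalence from $\partial D$ to
$\partial D'$ continues to a biholomorphic map from the universal covering of
$D$ onto that of~$D'$.
\end{mainthm}

The boundary of such a domain is locally equivalent to the sphere either at
every point or at none, and is called {\it spherical\/} or {\it non-spherical\/}
accordingly. We also obtain the more precise statements given in~\cite{NS} for
the two cases.

\begin{splitthm}\label{A1}
For non-spherical boundaries, the conclusion of Theorem~\ref{A} holds with the
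closures $\conj D$ and $\conj{D'}$ in place of $D$ and~$D'$.
\end{splitthm}

\begin{splitthm}\label{A2}
For $D$ as in Theorem~\ref{A}, the universal covering of $D$ is the unit ball
precisely when $\partial D$ is spherical.
\end{splitthm}

The case of Theorem~\ref{A2} in which $D$ is a simply connected domain in $\C^n$
goes back to Chern and Ji~\cite{CJ}.

We keep the plan of~\cite{NS}: continue the germ along the boundary, continue it
into the domain, and apply the monodromy theorem. In~\cite{NS} the first two
steps rest on substantial quoted theorems. The simplification consists in
replacing each of these by a short direct argument.

Continuation along a non-spherical boundary is the theorem of Pinchuk~\cite{P2}
and Vitushkin, Ezhov and Kruzhilin~\cite{VEK}. Its proofs require a detailed
analysis of chains or of Moser's normal form (see also~\cite{Vi,Pa}). Here it is
deduced from the existence of the Cartan connection and from the fact that two
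nearby points of a round circle are joined by a short arc. The idea of carrying
short arcs from the sphere to a curved hypersurface, so as to make the curvature
vanish, is taken from the proof of the Ferrand--Obata--Schoen theorem by
Frances~\cite{Fr}, which concerns globally defined automorphisms. The point of
our argument is that in the real analytic case this idea works for germs having
no common domain of definition. Moreover, the circles can be treated one at a
time, with no uniform estimates.

Continuation into the domain is derived in~\cite{NS} from Kerner's theorem on
envelopes of holomorphy of coverings~\cite{Ke}, and hence from the solution of
the Levi problem for Riemann domains. Huang and Xiao~\cite{HX} gave a more
elementary treatment, valid also for Stein spaces, by descending through the
levels of a Morse function (compare~\cite{MP}). In dimension two they assume that
the branches are bounded, and their proof uses the Phragm\'en--Lindel\"of
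principle; the remaining two-dimensional case was settled by Huang and
Li~\cite{HL}. We use the same descent, and pass every critical point with one
explicit Hartogs figure, whatever the dimension and the index.

\subsection*{Organization of the paper.}
Section~2 deals with continuation into the domain and Section~3 with
continuation along the boundary; they are independent of each other. Apart from
textbook material, the only result quoted in the proof of Theorem~\ref{A} is the
purely local Theorem~\ref{Cartan}. The three theorems above are deduced in
Section~4. The converse implication in Theorem~\ref{A2} is not a part of
Theorem~\ref{A}; for completeness, it is proved in~\S4.3 in the same way as
in~\cite{NS}.

\section{Continuation from the boundary into the domain}

\subsection{Multiple-valued maps}
Let $D$ and $D'$ be Stein strictly pseudoconvex domains and let $M=\partial D$.
Fix a smooth strictly plurisubharmonic Morse function $\rho$ on $\conj D$ such
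that $\rho<0$ in $D$, and $\rho=0$, $d\rho\ne0$ on~$M$. At a critical point, the
Hessian of $\rho$ has at least $n\ge2$ positive eigenvalues. As is well known,
this implies that $M$ is connected. It also implies, by the Morse lemma, that
every $q\in D$ has arbitrarily small neighbourhoods $U$ for which
$U\cap\{\rho>\rho(q)\}$ is non-empty and connected.

In this section, open sets are relatively open in~$\conj D$. A {\it holomorphic
map\/} on an open set $U$ will mean a map $U\to\conj{D'}$ that sends $U\cap D$
to $D'$ and extends holomorphically to some ambient neighbourhood of~$U$. We
embed $D'$ in a complex vector space as a closed submanifold, so that Cauchy
integrals of maps to $D'$ make sense. By the identity theorem, a vector-valued
holomorphic extension of such a map to a larger connected open subset of a
complex manifold still takes values in~$D'$.

A {\it multiple-valued map\/} $\FF$ on a set $E\subset\conj D$ assigns to each
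$x\in E$ a set $\FF_x$ of germs of holomorphic maps at $x$, subject to the
following condition. Every point of $E$ has a neighbourhood $U$ with a family of
holomorphic maps on $U$, called {\it branches}, whose germs at each
$x\in U\cap E$ form exactly the set~$\FF_x$. The germs of $\FF$ can then be
continued along all paths in $E$, and a path from $x$ to $y$ gives a bijection
$\FF_x\to\FF_y$. Note that two families of holomorphic maps on a connected open
set coincide if they have the same set of germs at one point.

\begin{lem}\label{nbhd}
A multiple-valued map on a compact set $E$ extends to a neighbourhood of~$E$.
\end{lem}

\begin{proof}
Let $U_r(x)$ denote the balls of a Riemannian distance on $\conj D$; they are
connected. By compactness, there is an $r>0$ such that a family of branches
exists on $U_{3r}(x)$ for every $x\in E$. If $x,y\in E$ and $U_r(x)$ meets
$U_r(y)$, then $U_r(y)\subset U_{3r}(x)$. The two families have the same germs at
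$y$ and therefore agree on~$U_r(y)$. Thus they define a multiple-valued map on
$\bigcup_{x\in E}U_r(x)$.
\end{proof}

\subsection{Local extension}
The first lemma is the classical one-sided extension of Kneser and Lewy.

\begin{lem}\label{cap}
If a germ of a holomorphic map at a point of $M$ continues along all paths
in~$M$, then its continuations form a multiple-valued map on~$M$.
\end{lem}

\begin{proof}
Given $q\in M$, choose coordinates centred at $q$ in which $D$ is strictly convex
and lies in $\{\Re z_1<0\}$. Let $U=\conj D\cap\{\Re z_1>-\eps\}$ be a small cap
in this chart. Since $U\cap M$ is simply connected, any of the continued germs at
a point of $U\cap M$ extends to a holomorphic map $\phi$ on a neighbourhood
$N\subset U$ of $U\cap M$. We may take $N\cap D$ connected, and have to show that
$\phi$ extends to all of~$U$.

Complex lines parallel to the $z_n$-axis cut $U\cap D$ in convex slices bounded
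by curves in $U\cap M$. The Cauchy integrals of $\phi$ over contours close to
these curves define a holomorphic vector function on $U\cap D$. It equals $\phi$
on the small slices near $q$, because they lie in~$N$. Hence it equals $\phi$
on~$N\cap D$.
\end{proof}

\begin{lem}\label{level}
For $t<0$, a multiple-valued map $\FF$ on $V=\{\rho>t\}$ extends to
$\{\rho\ge t\}$.
\end{lem}

\begin{proof}
Let $\rho(q)=t$. It suffices to find a neighbourhood $U$ of $q$ and a family of
holomorphic maps on $U$ whose set of germs is $\FF_x$ at every $x\in U\cap V$.
Indeed, the level $\{\rho=t\}$ lies in the closure of $V$, so two such families
have the same germs at the points of this level where both are defined.

{\it Coordinates.} In coordinates centred at $q$, Taylor's formula gives
\begin{equation}\label{taylor}
\rho(z)-t\ge\Re Q(z)+c|z|^2\qquad\text{for small }z,
\end{equation}
where $c>0$ and $Q$ is the Levi polynomial. If $d\rho(q)\ne0$, we take $Q$ as the
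first coordinate. Otherwise $Q$ is a quadratic form, which a small perturbation
makes non-degenerate. After changing coordinates and decreasing $c$, we may
therefore assume that \eqref{taylor} holds with
$$
Q=z_1\qquad\text{or}\qquad Q=z_1z_2+z_3^2+\dots+z_n^2 .
$$

{\it Discs.} Choose $R>1$ with $c(R-1)^2>2R$. The half-annulus
$$
\Delta=\{w\in\C: R^{-1}\le|w|\le R,\ \Re w\ge0\}
$$
is a closed topological disc containing $1$ in its interior. Write the points of
$\C^{n-1}$ as $\zeta=(s,z'')$, where $z''=(z_3,\dots,z_n)$, and regard $I=[0,1]$
as a segment of the $s$-axis. In the two cases put, respectively,
$$
\Phi(w,\zeta)=\delta\,(1-s,\ w-1,\ z'')\qquad\text{or}\qquad
\Phi(w,\zeta)=\delta\,(w-s,\ w^{-1}-s,\ z''),
$$
with $\delta>0$ so small that $\Phi(\Delta\times I)$ lies in $D$ and
\eqref{taylor} holds there. Then $\Phi(1,1)=q$, and $\Phi$ is biholomorphic
near~$(1,1)$. We claim that
\begin{equation}\label{figure}
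\Phi\ \text{ maps }\ \Delta\times\{0\},\quad \partial\Delta\times I\quad
\text{and}\quad \{1\}\times[0,1)\ \text{ into }V.
\end{equation}
In the first case this is immediate from~\eqref{taylor}. In the second, the
right-hand side of \eqref{taylor} at the point $\Phi(w,s)$ is $\delta^2$ times
$$
1+s^2-s\Re(w+w^{-1})+c\,\bigl(|w-s|^2+|w^{-1}-s|^2\bigr).
$$
This is at least $1$ if $s=0$ or $\Re w=0$, at least $c(R-1)^2-2R$ if
$|w|=R^{\pm1}$, and at least $(1-s)^2$ if $w=1$. The claim follows.

{\it Extension.} Let the subscript $\eps$ denote $\eps$-neighbourhoods. For small
$\eps>0$, the Hartogs figure
$$
\Omega=\bigl(\Delta_\eps\times\{0\}_\eps\bigr)\cup
\bigl((\partial\Delta)_\eps\times I_\eps\bigr)
$$
is mapped by $\Phi$ into $V\cap D$. It is simply connected by van Kampen's
theorem. Hence, for every $f\in\FF_{\Phi(1,0)}$, the germ $f\circ\Phi$ at $(1,0)$
extends to a single-valued map on~$\Omega$. Its Cauchy integral in $w$ over
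$\partial\Delta$ is a holomorphic map
$\phi_f:\operatorname{int}\Delta\times I_\eps\to D'$ equal to $f\circ\Phi$
near~$(1,0)$.

Let $f_s$ be the continuation of $f$ along the path $s\mapsto\Phi(1,s)$,
$0\le s<1$, which lies in $V$ by~\eqref{figure}. By uniqueness of continuation,
$\phi_f=f_s\circ\Phi$ near~$(1,s)$. Choose a neighbourhood $U$ of $q$ such that
$U\cap V$ is connected and the local inverse of $\Phi$ at $(1,1)$ maps $U$ into
$\operatorname{int}\Delta\times I_\eps$. All the maps $\phi_f\circ\Phi^{-1}$ are
holomorphic on~$U$. Their germs at $y=\Phi(1,s)$, for $s<1$ close to~$1$, are the
germs $f_s$, and these form exactly the set~$\FF_y$. Continuation along paths
gives the same conclusion at every point of $U\cap V$.
\end{proof}

\begin{rem}[Dimension two]
Near a critical point of index two on a complex surface, $V$ is not simply
connected, and one has to prove that the local monodromy is trivial. The lemma
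does this by using only one half of an annulus in the conic $z_1z_2=\delta^2$.
Discs cut out of conics are familiar from the proof of Bochner's tube theorem
in~\cite[\S2.5]{Ho}, which suggested the construction.
\end{rem}

\subsection{The Hartogs theorem for multiple-valued maps}
The following statement is known~\cite{Ke,NS,HX,HL}.

\begin{thm}\label{Hartogs}
If a germ of a holomorphic map at a point of $M$ continues along all paths
in~$M$, then the multiple-valued map formed by its continuations extends from $M$
to~$\conj D$. In particular, the germ continues along all paths in~$\conj D$.
\end{thm}

\begin{proof}
By Lemmas~\ref{cap} and~\ref{nbhd}, there is an extension to $V_t=\{\rho>t\}$ for
some $t<0$. Since $\rho$ has no local maxima in $D$, every component of any $V_t$
meets~$M$, so an extension to $V_t$ is unique when it exists. Suppose that the
infimum $t_0$ of all $t$ for which it exists is finite. By uniqueness, the
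extensions combine into one on~$V_{t_0}$. Lemmas~\ref{level} and~\ref{nbhd}
extend it to a neighbourhood of $\{\rho\ge t_0\}$. This neighbourhood contains
$V_t$ for some $t<t_0$, a contradiction.
\end{proof}

\section{Continuation along the boundary}

\subsection{The Cartan connection}
Let $B\subset\C^n$ be the unit ball and $S$ the unit sphere. The group
$G=\Aut(B)$ acts on $\conj B$ by projective transformations. Let $H\subset G$ be
the stabilizer of $o=(1,0,\dots,0)$, and let $\mathfrak h\subset\mathfrak g$ be
the Lie algebras. At a point $z\in S$, an element $g\in G$ multiplies the
standard contact form by
\begin{equation}\label{lambda}
\lambda(g,z)=\frac{1-|a|^2}{|1-\langle z,a\rangle|^2},\qquad a=g^{-1}(0),
\end{equation}
and for $z,w\in S$ one has (see~\cite[Theorem~2.2.5]{Ru})
\begin{equation}\label{dist}
|1-\langle gz,gw\rangle|^2=\lambda(g,z)\,\lambda(g,w)\,|1-\langle z,w\rangle|^2 .
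\end{equation}

We quote the classical solution of the local equivalence problem; a textbook
account is in~\cite[\S4.2.4]{CS}. Primes refer to a second hypersurface~$M'$.

\begin{thm}[Cartan~\cite{Ca}, Tanaka~\cite{Ta}, Chern--Moser~\cite{CM}]
\label{Cartan}
A real analytic strictly pseudoconvex hypersurface $M$ in an $n$-dimensional
complex manifold carries a principal $H$-bundle $P\to M$, with a
$\mathfrak g$-valued $1$-form $\omega$ and a function $W\ge0$ on~$P$. They are
real analytic and have the following properties.
\begin{itemize}
\item[(1)] Each $\omega_u:T_uP\to\mathfrak g$ is an isomorphism, and
$\omega\bigl(\frac d{dt}(uh)\bigr)=\Ad(h^{-1})\,\omega(\dot u)+h^{-1}\dot h$ for
all smooth paths $u(t)$ in $P$ and $h(t)$ in~$H$.
\item[(2)] A local equivalence $f$ from $M$ to $M'$ lifts canonically to a local
isomorphism of bundles $\hat f$ preserving $\omega$ and~$W$. Every germ of a real
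analytic diffeomorphism $P\to P'$ preserving $\omega$ is a germ of such a lift.
\item[(3)] $W(uh)=\lambda(h,o)^m\,W(u)$ for a constant $m>0$. The function $W$
vanishes over a neighbourhood of $x\in M$ if and only if $M$ is locally
equivalent to $S$ at~$x$.
\item[(4)] If $M=S$, then $P=G$ and $\omega=g^{-1}dg$.
\end{itemize}
\end{thm}

Here $W$ is the squared norm of the Chern--Moser tensor ($n\ge3$, $m=2$) or of
Cartan's tensor ($n=2$, $m=4$). Since $W$ is analytic, a connected $M$ is
spherical either everywhere or nowhere. Properties (2) and (4) contain the
Poincar\'e--Alexander theorem that local equivalences from $S$ to itself are
germs of elements of~$G$.

Call $\omega(\dot u)$ the {\it velocity\/} of a path $u(t)$ in $P$, and
$g^{-1}\dot g$ the velocity of a path $g(t)$ in~$G$. A path is recovered from its
initial point and its velocity by solving an ordinary differential equation. The
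path from $u$ with constant velocity $A$ is denoted by $\exp_u(tA)$. By~(1), if
$u(t)$ and $g(t)$ have the same velocity, then so do $u(t)h(t)$ and $g(t)h(t)$
for any smooth path $h(t)$ in~$H$.

Write $u\sim u'$ if $u'=\hat f(u)$ for some local equivalence~$f$. In this case
$W(u)=W'(u')$, and $uh\sim u'h$ for all $h\in H$. The pair $(u,u')$ determines
$f$, because $\hat f=\exp_{u'}\circ\exp_u^{-1}$ near~$u$. The next lemma is a
standard property of analytic coframes.

\begin{lem}\label{roll}
If two paths $u(t)$ in $P$ and $u'(t)$ in $P'$ have the same velocity and
$u(0)\sim u'(0)$, then $u(t)\sim u'(t)$ for all~$t$. The corresponding local
equivalences form an analytic continuation along the projection of $u(t)$ to~$M$.
\end{lem}

\begin{proof}
By (2), $u\sim u'$ if and only if the analytic forms $\exp_u^*\omega$ and
$\exp_{u'}^*\omega'$ have the same Taylor coefficients at $0\in\mathfrak g$.
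These coefficients depend continuously on $u$ and~$u'$, so the set of $t$ with
$u(t)\sim u'(t)$ is closed. If $u'(t_0)=\hat f(u(t_0))$, then
$u'(t)=\hat f(u(t))$ for $t$ near $t_0$, since the two sides have the same
velocity. Thus the set is also open, and the same $f$ serves for all $t$
near~$t_0$.
\end{proof}

\subsection{Compactness of local equivalences}
The following proposition is the main step. Nothing is assumed in it about the
domains of the local equivalences involved.

\begin{prop}\label{compact}
Let $M$ and $M'$ be nowhere spherical. Suppose that $u_k\sim u'_kh_k$, where
$u_k\to u$ in $P$, $u'_k\to u'$ in $P'$, and $h_k\in H$. Then the sequence $h_k$
is relatively compact in~$H$.
\end{prop}

\begin{proof}
Assume the contrary. We pass to subsequences freely, so let $h_k\to\infty$. Since
$u'_k\sim u_kh_k^{-1}$ and $\lambda(h_k^{-1},o)=\lambda(h_k,o)^{-1}$, we may
exchange $M$ and $M'$ if necessary and assume that $\lambda(h_k,o)\le1$. As $G$
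acts properly on $B$, we may also assume that $h_k^{-1}(0)\to\xi\in S$. Formula
\eqref{lambda} and formula \eqref{dist} with $w=o$ now show that
\begin{equation}\label{contract}
\lambda(h_k,z)\to0\quad\text{and}\quad h_kz\to o
\qquad\text{for every }z\in S\setminus\{\xi\}.
\end{equation}

{\it Short arcs.} Fix a unit vector $v\in\C^n$ with $\langle o,v\rangle\ne0$, and
let $A=i\langle\,\cdot\,,v\rangle v\in\mathfrak u(n)\subset\mathfrak g$. The orbit
$$
e^{tA}o=o+(e^{it}-1)\langle o,v\rangle v
$$
is the circle $C$ in which $S$ meets the complex line $o+\C v$. Projective maps
preserve complex lines, so $h_kC$ is again a round circle. Pick
$z\in C\setminus\{o,\xi\}$. The shorter arc of $h_kC$ between $o$ and $h_kz$ has
length at most $\frac\pi2|h_kz-o|$, which tends to zero. Along a subsequence, it
is the image of one and the same arc of $C$ between $o$ and~$z$. Hence, after
replacing $A$ by $-A$ if necessary, there is a $\tau>0$ such that the lengths of
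the paths
$$
h_ke^{tA}o,\qquad 0\le t\le\tau,
$$
tend to zero. Decrease $\tau$ so that $e^{tA}o\ne\xi$ for $0<t\le\tau$, and so
that $\exp_u(tA)$ and all $\exp_{u_k}(tA)$ are defined on $[0,\tau]$.

{\it Transfer to the hypersurfaces.} Lift the short paths horizontally, for some
fixed connection in the bundle $\Un\to S$, $g\mapsto go$. This gives paths
$g_k(t)$ in $\Un$ whose lengths tend to zero and which satisfy $g_k(0)=1$ and
$g_k(t)o=h_ke^{tA}o$. Therefore
$$
h_ke^{tA}=g_k(t)\,b_k(t),\qquad\text{where } b_k(t)\in H,\quad b_k(0)=h_k .
$$
Unitary maps preserve the contact form, so \eqref{contract} gives
$\lambda(b_k(t),o)=\lambda(h_k,e^{tA}o)\to0$ for $0<t\le\tau$.

Let $u'_k(t)$ be the path from $u'_k$ with the same velocity as $g_k(t)$. A
Euclidean norm on $\mathfrak g$ defines, by means of $\omega'$, a Riemannian
metric on $P'$ in which the lengths of these paths tend to zero. For large $k$
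they cannot leave a compact ball around~$u'$. Hence they are defined on all of
$[0,\tau]$, and $u'_k(t)\to u'$.

The path $u'_k(t)b_k(t)$ starts at $u'_kh_k$ and has the same velocity as
$g_k(t)b_k(t)=h_ke^{tA}$, namely~$A$. By Lemma~\ref{roll},
$\exp_{u_k}(tA)\sim u'_k(t)b_k(t)$. Consequently, for $0<t\le\tau$,
$$
W(\exp_u(tA))=\lim_{k\to\infty}W(\exp_{u_k}(tA))
=\lim_{k\to\infty}\lambda(b_k(t),o)^m\,W'(u'_k(t))=0 .
$$

{\it Conclusion.} Let $x\in M$ be the projection of $u$, and let $\sigma$ be an
analytic section of $P$ near~$x$. Identify $T_xM$ with
$\mathfrak g/\mathfrak h=T_oS$ by means of~$\omega_u$. For every $v$ we have found
a curve issuing from $x$, with initial vector $i\langle o,v\rangle v$ or its
negative, on which $W\circ\sigma$ vanishes. The real multiples of these vectors
contain the open subset $\{z_1\ne0\}$ of $T_oS=\{\Re z_1=0\}$. If the Taylor
series of $W\circ\sigma$ at $x$ were non-zero, its lowest homogeneous term would
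vanish on this open set, which is impossible. Thus $W\circ\sigma$ vanishes
near~$x$. By (3), $M$ is spherical at $x$, a contradiction.
\end{proof}

\subsection{Extension of local equivalences}
We can now recover the continuation theorems of~\cite{P1,P2,VEK}.

\begin{thm}\label{boundary}
Let $M$ and $M'$ be connected real analytic strictly pseudoconvex hypersurfaces,
where $M'$ is either the sphere $S$ or compact and non-spherical. Then every
local equivalence $f$ from $M$ to $M'$ continues as a local equivalence along all
paths in~$M$.
\end{thm}

\begin{proof}
It is enough to treat smooth paths, since continuation along segments extends a
germ over a whole coordinate ball in~$M$. Lift such a path to a smooth path
$u(t)$, $0\le t\le1$, in~$P$. Let $u'(t)$ be the path from $\hat f(u(0))$ with
the same velocity. By Lemma~\ref{roll}, we only have to show that it is defined
on all of $[0,1]$.

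If $M'=S$, then $u'(t)$ solves a left-invariant equation on the Lie group $G$,
and such equations have global solutions. In the other case $M$ is non-spherical
as well. Suppose that $u'(t)$ exists only on $[0,T)$, $T\le1$, and hence leaves
every compact set as $t\to T$. Since $M'$ is compact, there are $t_k\to T$ such
that $u'(t_k)=u'_kh_k$ with $u'_k$ convergent and $h_k\in H$. We have
$u(t_k)\sim u'_kh_k$ and $u(t_k)\to u(T)$. By Proposition~\ref{compact}, the
points $u'(t_k)$ stay in a compact set, a contradiction.
\end{proof}

\section{Maps of universal coverings}

\subsection{The non-spherical case}
Let $D$ and $D'$ be as in Theorem~\ref{A}, and let $f$ be a local equivalence
sending $p\in\partial D$ to $p'\in\partial D'$. Denote by $\conj Y\to\conj D$ and
$\conj{Y'}\to\conj{D'}$ the universal coverings, and choose points $y$ and $y'$
over $p$ and~$p'$. The interiors $Y$ and $Y'$ are the universal coverings of $D$
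and~$D'$. A local equivalence preserves the pseudoconvex side of a hypersurface,
so it is a germ of a holomorphic map in the sense of~\S2.1.

Suppose that the boundaries are non-spherical. By Theorems~\ref{boundary}
and~\ref{Hartogs}, $f$ continues along all paths in~$\conj D$. The monodromy
theorem gives a holomorphic map $\conj Y\to\conj{D'}$, which lifts to a map
$F:\conj Y\to\conj{Y'}$ with $F(y)=y'$. In the same way, $f^{-1}$ gives
$F':\conj{Y'}\to\conj Y$ with $F'(y')=y$. The compositions $F'\circ F$ and
$F\circ F'$ equal the identity near $y$ and $y'$, and hence everywhere. This
proves Theorem~\ref{A1}.

\subsection{The spherical case}
Assume first that $D'=B$. By Theorems~\ref{boundary} and~\ref{Hartogs}, $f$
belongs to a multiple-valued map $\FF$ on $\conj D$ whose germs on $\partial D$
are local equivalences. In particular, $f$ continues to a holomorphic map
$F:Y\to B$. As in~\cite{NS} and~\cite{HX}, we study it with the help of the
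invariant metric of the ball.

By the Poincar\'e--Alexander theorem, any two germs in $\FF_p$ differ by an
element of~$G$. By continuation, the same is true in every $\FF_x$. The set of
points at which the germs of $\FF$ have vanishing Jacobian is therefore well
defined. It is closed, misses $\partial D$, and is locally the zero set of one
holomorphic function. Since a Stein manifold has no compact analytic subsets of
positive dimension, this set is empty.

Thus all the branches of $\FF$ pull the Bergman metric of $B$ back to one and the
same metric on~$D$. This metric is complete. Indeed, the Bergman metric dominates
the Euclidean one and the branches are local diffeomorphisms up to the boundary,
so our metric dominates a Riemannian metric on the compact manifold~$\conj D$. A
path $[0,1)\to D$ of finite length therefore converges to a point $q\in\conj D$.
If $q$ were in $\partial D$, a branch at $q$ would take the tail of the path to a
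path of finite Bergman length tending to~$S$, and there is no such path.

It follows that $F:Y\to B$ is a local isometry defined on a complete manifold,
and hence a covering. As $B$ is simply connected, $F$ is biholomorphic.

For an arbitrary $D'$ with spherical boundary, choose a local equivalence $\psi$
from $\partial D'$ to $S$ at~$p'$. We have just shown that $\psi\circ f$ and
$\psi$ continue to biholomorphisms $F_1:Y\to B$ and $F_2:Y'\to B$. Then
$F_2^{-1}\circ F_1$ is the required continuation of~$f$. This completes the proof
of Theorem~\ref{A} and shows that a domain with spherical boundary is covered by
the ball.

\subsection{Domains covered by the ball}
The remaining implication of Theorem~\ref{A2} is a matter of boundary regularity,
and we follow~\cite{NS}. Two results are used, here only. A non-constant
continuous CR map between smooth strictly pseudoconvex hypersurfaces in $\C^n$ is
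a smooth local diffeomorphism~\cite{PT}. If the hypersurfaces are real analytic,
such a diffeomorphism extends holomorphically to a neighbourhood by the
reflection principle~\cite{P1}.

\begin{prop}
Let $D$ be as in Theorem~\ref{A}. If there is a holomorphic covering
$\pi:B\to D$, then $\partial D$ is spherical.
\end{prop}

\begin{proof}
Let $\phi$ be a branch of $\pi^{-1}$ on a convex cap of $D$ at a point
$q\in\partial D$. For $z\in D$ near $q$, let $d(z)$ be the distance to
$\partial D$. The Hopf lemma for the negative subharmonic function $\rho\circ\pi$
gives $1-|\phi(z)|\le C_1d(z)$. The Schwarz lemma, applied to $\phi$ on the ball
of radius $d(z)$ about $z$, then gives
$$
\|\phi'(z)\|\le\frac{(1-|\phi(z)|^2)^{1/2}}{d(z)}\le C_2\,d(z)^{-1/2}.
$$
Hence $\phi$ extends continuously to $\partial D$ near $q$, and its boundary
values form a CR map to~$S$. They are not constant, by boundary uniqueness. By
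the two results just quoted, $\phi$ extends to a local equivalence at~$q$.
\end{proof}

\end{document}
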